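\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Aone}{{\mathbb{A}^1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
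\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Res}{Res}
\newcommand{\zet}{\dlog\zeta^{\Aone}_{X,\varphi}}

\begin{document}

\title[The enriched zeta function without cellularity]{Rationality of the quadratically enriched logarithmic zeta function without cellularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilu, Ho, Srinivasan, Vogt and Wickelgren attached to an endomorphism of a smooth proper variety a logarithmic zeta function with coefficients in the Grothendieck--Witt ring. They proved that it is dlog rational for simple cellular schemes. We show that, modulo torsion, this holds for every smooth projective variety. It holds integrally for all of them exactly when the base field is Pythagorean or has characteristic $2$. We also prove rationality for all endomorphisms over fields of virtual cohomological dimension at most $3$, including global fields, and we give a congruence that decides when a rational zeta function is dlog rational.
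\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\varphi$ be an endomorphism of a smooth proper scheme $X$ over a field $k$. The Lefschetz numbers of the iterates of $\varphi$ are alternating sums of traces on finite-dimensional cohomology groups, so their generating series is the logarithmic derivative of a rational function. Stable $\Aone$-homotopy theory refines these integers to traces $\Tr(\varphi^m)$ in the Grothendieck--Witt ring $\GW(k)$. Bilu, Ho, Srinivasan, Vogt and Wickelgren \cite{BHSVW} introduced the series
\[
\zet=\sum_{m\ge1}\Tr(\varphi^m)\,t^{m-1}\in\GW(k)[[t]],
\]
together with the second of the following notions.

\begin{df}
Let $R$ be a commutative ring. A series $\Phi\in R[[t]]$ is \textsf{rational} if $Q\Phi\in R[t]$ for some $Q\in1+tR[t]$. It is \textsf{dlog rational} if it is a finite sum $\sum c_jP_j'/P_j$ with $c_j\in R$ and $P_j\in1+tR[t]$.
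\end{df}

Their main theorem \cite[Theorem 3]{BHSVW} states that $\zet$ is dlog rational when $X$ is projective and has a simple cellular structure. Hu \cite{Hu} then treated the Frobenius of an arbitrary smooth proper scheme over a finite field: the series is rational, but need not be dlog rational. More recently, Liu and Liu \cite{LL} studied the traces as ghost components of a class in topological restriction homology. In this paper both the variety and the endomorphism are arbitrary.

\subsubsection*{Removing cellularity}
Write $I\subset\GW(k)$ for the kernel of the rank, $J$ for the ideal of elements of even rank, and $N$ for the torsion subgroup. A field is \textsf{Pythagorean} if every sum of squares is a square. Examples are $\R$ and $\R((x_1))\cdots((x_n))$.

\begin{thmintro}\label{A}
Let $k$ be a field.
\begin{enumerate}
\item For every endomorphism $\varphi$ of every smooth projective $k$-scheme $X$, the image of $\zet$ in $(\GW(k)/N)[[t]]$ is dlog rational.
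\item The series $\zet$ itself is dlog rational for all such $(X,\varphi)$ if and only if $k$ is Pythagorean or has characteristic $2$.
\end{enumerate}
\end{thmintro}

Part (2) determines exactly the fields over which the conclusion of \cite[Theorem 3]{BHSVW} needs no hypothesis on $X$. Over every other field it fails for an automorphism of order $4$ of a rational fourfold (Example~\ref{quartic}).

\subsubsection*{Rationality}
Over the remaining fields the natural question is whether the series is rational.

\begin{thmintro}\label{B}
Let $\varphi$ be an endomorphism of a smooth proper scheme $X$ over a field $k$. Then $\zet$ is rational modulo $I^4\cap N$. It is rational in each of the following cases:
\begin{enumerate}
\item $I^4$ is torsion-free, for instance $\operatorname{char}k\neq2$ and $\cd_2k(\sqrt{-1})\le3$;
\item $k$ has characteristic $2$;
\item the graphs of $\mathrm{id},\varphi,\varphi^2,\dots$ are linearly dependent in $\CH_*(X\times X)/2$.
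\end{enumerate}
\end{thmintro}

Cases (1) and (2) cover finite, local and global fields, function fields of curves over these, and function fields of real or complex threefolds. Case (3) covers curves and all cellular schemes, simple or not, over any field. Once the series is rational, one family of congruences decides whether it is dlog rational. Let $v$ denote the $2$-adic valuation.

\begin{thmintro}\label{C}
Suppose that $X$ is smooth and projective and that $\zet$ is rational. Then $\zet$ is dlog rational if and only if
\[
\Tr(\varphi^{2m})-\Tr(\varphi^m)\in2^{v(m)}J\qquad\text{for all }m\ge1.
\]
Whether or not this holds, $\dlog\zeta^{\Aone}_{X,\varphi^n}$ is dlog rational for some $n\ge1$.
\end{thmintro}

\begin{rmk}
We do not prove rationality for all varieties over all fields. What remains open is the contribution of $I^4\cap N$ in characteristic different from $2$. By Theorem~\ref{B}(3), a counterexample would contradict the conjectural finite generation of Chow groups over finitely generated fields, which is a form of Bass's conjecture.
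\end{rmk}

\subsubsection*{Overview of techniques}
Modulo torsion, the traces are determined by Lefschetz numbers on complex and real points. To assemble these into polynomials over $\GW(k)/N$, we prove a quadratic form of Dold's congruences \cite{Dold}. The proof combines Macdonald's formula for symmetric products \cite{Mac} with Brauer induction.

The torsion is studied through the \'etale sphere spectrum, which detects $I/I^4$. The nilpotence argument used there resembles that of Rosenschon and Sawant for \'etale motives \cite{RS}. It stops at $I^4$ because $\eta^4=0$ in topology.

In characteristic $2$ we prove a trace formula for all smooth proper schemes (Theorem~\ref{trace2}). Its coefficient ring is $k\otimes_{k^2}k$, whose relation to the Witt ring goes back to Kato \cite{Kato}; see also \cite{Dotto}.

\subsubsection*{Outline of paper}
Section~\ref{prelim} contains two algebraic criteria for dlog rationality. Section~\ref{real} proves Theorem~\ref{A}(1). Sections~\ref{odd} and~\ref{two} prove Theorem~\ref{B}. Section~\ref{final} proves Theorems~\ref{C} and~\ref{A}(2) and gives examples.

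\section{Preliminaries}\label{prelim}

\subsection{The Grothendieck--Witt ring}
We use the following facts \cite{EKM,Lam,OVV}.
\begin{enumerate}
\item[(Q1)] The group $N$ is a $2$-primary nil ideal. It consists of the elements whose rank and signatures all vanish. If $\operatorname{char}k\ne2$, then $N=0$ exactly when $k$ is Pythagorean. If $\operatorname{char}k=2$, then $2I=0$.
\item[(Q2)] The ideal $I$ injects into the Witt ring $W(k)$. We have $2I^n\subset I^{n+1}$ for $n\geq 1$, and $\bigcap_nI^n=0$.
\item[(Q3)] If $\operatorname{char}k\ne2$, the rule $\prod(\lra{u_i}-1)\mapsto(u_1)\cdots(u_n)$ gives an isomorphism $I^n/I^{n+1}\cong H^n(k,\Z/2)$. Moreover $I^n\cap N=0$ for $n>\cd_2k(\sqrt{-1})$, and this dimension is finite when $k$ is finitely generated.
\end{enumerate}
Traces commute with field extension, and every pair $(X,\varphi)$ descends to a finitely generated field. So the rationality assertions of Theorems~\ref{A}(1) and~\ref{B} reduce to statements over such a field. For disconnected $X$, dimensions are understood as locally constant functions.

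\subsection{Sequences and congruences}
We identify a sequence $a=(a_m)_{m\ge1}$ in a ring $R$ with the series $\sum a_mt^{m-1}$. For $f\in1+tR[[t]]$ put $\gh(f)=f'/f$. Let $\cD(R)$ be the $R$-module of dlog rational sequences. Define operators $T$ and $V$ by
\[
(Ta)_m=a_{m+1},\qquad (Va)_{2m}=2a_m,\qquad (Va)_{2m-1}=0 .
\]
Since $V\gh(f)=\gh(f(t^2))$, the operator $V$ preserves $\cD(R)$. Let $a^{\rm ev}$ be obtained from $a$ by setting the terms of odd index equal to $0$.

Call a commutative ring $R$ \textsf{admissible} if it is generated by a group of elements $g$ with $g^2=1$, and has a homomorphism $\rk\colon R\to\Z$ sending each $g$ to $1$. It is \textsf{of finite type} if this group is finite. Examples are $\Z$, $\GW(k)$, $\GW(k)/N$, and their subrings generated by forms of rank one. The ideal $J\subset R$ of elements of even rank is additively generated by $2$ and the $g-1$.

An admissible ring is integral over $\Z$. Hence a sequence is rational if and only if some monic polynomial in $\Z[T]$ kills it. We will study the condition
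\begin{equation}\tag{D}\label{D}
a_{2m}-a_m\in2^{v(m)}J\qquad\text{for all }m\ge1.
\end{equation}

\begin{lm}\label{basic}
Let $R$ be admissible and let $x\in J$.
\begin{enumerate}
\item We have $x^2\in2J$, and $x^j\in2^{v(j!)}R$ for all $j$.
\item If $y\in\cD(\Z)$, then $xy^{\rm ev}\in\cD(R)$.
\item The sequences satisfying \eqref{D} form a $V$-stable $R$-module. It is closed under termwise finite sums and contains $\gh(f)$ for all $f\in1+tR[[t]]$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The relation $x^2\in2J$ holds for $2$ and for $g-1$, and it is preserved by sums. By induction $x^{2^i}\in2^{2^i-1}J$. Now expand $j$ in base $2$.

(2) We may take $y=\gh(P)$. Substituting $-t$ or $gt$ for $t$ shows that $((-1)^my_m)_m$ and $(g^my_m)_m$ lie in $\cD(R)$. The $m$th terms of $2y^{\rm ev}$ and $(g-1)y^{\rm ev}$ are $(1+(-1)^m)y_m$ and $(g^{m+1}-1)y_m$.

(3) Only the last assertion is not immediate. By (1), $y-z\in2^jJ$ implies $y^2-z^2\in2^{j+1}J$. Since $c^{2m}-c^m\in J$ for all $c\in R$, the sequence $(c^m)_m$ satisfies \eqref{D}. Hence so does $\gh(1-ct^n)$: directly for odd $n$, and by applying $V$ for even $n$. Every $f$ is an infinite product $\prod_n(1-c_nt^n)$.
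\end{proof}

\subsection{Two criteria for dlog rationality}

\begin{pr}\label{free}
Let $R$ be a torsion-free admissible ring of finite type. Suppose that $a$ satisfies \eqref{D} and that $\chi(a)\in\cD(\Z)$ for every homomorphism $\chi\colon R\to\Z$. Then $a\in\cD(R)$.
\end{pr}

\begin{proof}
The group ring of an elementary abelian $2$-group splits after inverting $2$. So the $\chi$ embed $R$ in some $\Z^r$ with index a power of $2$. In particular, an element of $\Z^r$ lies in $R$ if it lies in $R\otimes\cO$ for a finite extension $\cO$ of $\Z_2$.

By \eqref{D}, the limit $p_m=\lim_ja_{2^jm}$ exists in $R\otimes\Z_2$. We first reduce to the case $p=0$. Write $\chi(a_m)=\sum_\alpha n_{\chi,\alpha}\alpha^m$, with integers $n_{\chi,\alpha}$ and algebraic integers $\alpha\in\overline\Q_2$. If $\alpha$ is not a unit, then $\alpha^{2^j}\to0$. Otherwise $\alpha$ is congruent to a root of unity $\omega$ of odd order. Choose an odd $n$ with all these $\omega$ in $\mu_n$. Then $\alpha^{2^j}\to\omega$ as $j$ runs through multiples of the order of $2$ modulo $n$. Hence
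\[
p_m=\sum_{\omega\in\mu_n}e_\omega\,\omega^m\qquad\text{with }e_\omega\in\Z^r .
\]
Fourier inversion gives $e_\omega=\frac1n\sum_{m=1}^np_m\omega^{-m}\in R\otimes\Z_2[\mu_n]$, so $e_\omega\in R$. Since $p_{2m}=p_m$, the value $e_\omega=e_O$ depends only on the orbit $O$ of $\omega$ under squaring. Choose $g_O\in1+t\Z[t]$ of degree $|O|$ and congruent modulo $2$ to $\prod_{\omega\in O}(1-\omega t)$. Adding $\sum_Oe_O\gh(g_O)$ to $a$ preserves the hypotheses and makes $p=0$.

Telescoping \eqref{D} now gives $a_m/m\in J\otimes\Z_2$. By Lemma~\ref{basic}(1), the series
\[
f=\prod_{m\ge1}\exp(a_mt^m/m)
\]
has coefficients in $R\otimes\Z_2$. Each $\chi(f)$ has logarithmic derivative $\chi(a)\in\cD(\Z)$, so it is a quotient of polynomials in $1+t\Z[t]$. Therefore $f$ has coefficients in $R$. If $Q\in1+t\Z[t]$ is a common denominator of the $\chi(f)$, then $Qf$ is a polynomial and $a=\gh(Qf)-\gh(Q)$.
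\end{proof}

\begin{pr}\label{tors}
An eventually periodic sequence in $N\subset\GW(k)$ that satisfies \eqref{D} is dlog rational.
\end{pr}

\begin{proof}
Let $a$ be the sequence. The differences $a_{2m}-a_m$ take finitely many values, and they lie in $2^{v(m)}J\cap N=2^{v(m)}N$. By (Q2), a nonzero element lies in only finitely many of the groups $2^jN$. So there is an admissible subring $R_0$ of finite type, with torsion ideal $N_0$, such that $a$ belongs to the group
\[
\mathcal C=\{\text{eventually periodic $b$ in $N_0$ with $b_{2m}-b_m\in2^{v(m)}N_0$ for all $m$}\}.
\]
The ideal $N_0$ is finite and nilpotent; say $2^KN_0=0$. Then $V^K\mathcal C=0$, so it suffices to prove that $\mathcal C\subset\cD(R_0)+V\mathcal C$. Let $b\in\mathcal C$.

Suppose the terms of $b$ of odd index lie in $N_0^i$, where $i\geq1$. Put $h=\sum_{m\text{ odd}}(b_m/m)t^m$. The coefficients of $h$ are eventually periodic, so $\gh(1+h)\in\cD(R_0)$. This sequence is rational with values in the finite group $N_0$, so it is eventually periodic. By Lemma~\ref{basic}(3) it lies in $\mathcal C$. Its terms of odd index agree with those of $b$ modulo $N_0^{i+1}$. Subtracting it and repeating, we may assume that $b_m=0$ for all odd $m$.

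Put $p_m=b_{2^Km}$. Then $p_{2m}=p_m$, so the eventually periodic sequence $p$ is periodic with some odd period $n$. It is thus an $N_0$-linear combination of functions $f\colon\Z/n\to\Z$ satisfying $f(2m)=f(m)$. In the expansion $f(m)=\sum_{\omega\in\mu_n}f_\omega\omega^m$ over $\Z_2[\mu_n]$ we have $f_{\omega^2}=f_\omega$. Frobenius sends $f_\omega$ to $f_{\omega^2}$, so $f_\omega\in\Z_2$. Hence $f$ is a $\Z_2$-linear combination of the sequences $\gh(\prod_{\omega\in O}(1-\omega t))$, with $O$ an orbit under squaring. So $f$ is congruent modulo $2^K$ to an element of $\cD(\Z)$. Lemma~\ref{basic}(2) gives $p^{\rm ev}\in\cD(R_0)$.

By telescoping, $b_{2m}-p_{2m}=2b'_m$ for some $b'_m\in2^{v(m)}N_0$. Choose $b'_m$ as a function of $b_{2m}-p_{2m}$ and $\min(v(m),K)$. Then $b'\in\mathcal C$ and $b=p^{\rm ev}+Vb'$.
\end{proof}

\section{Real points and dlog rationality modulo torsion}\label{real}

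From now on $a$ denotes the sequence $a_m=\Tr(\varphi^m)$. For $P\in\Z[T]$, linearity of the trace gives
\[
(P(T)a)_m=\Tr(P(\varphi)\varphi^m).
\]
In this section $k$ is finitely generated. For an embedding $\iota\colon k\to\R$, write $\sgn_\iota$ for the signature and $X_\iota$ for the base change. A \textsf{character} of $\GW(k)$ is the rank or one of the $\sgn_\iota$.

\begin{lm}\label{chars}
Let $X$ be smooth and proper.
\begin{enumerate}
\item The common kernel of the characters is $N$.
\item The sequences $\chi(a)$, for $\chi$ a character, are finite in number and lie in $\cD(\Z)$.
\end{enumerate}
Consequently there is a monic $P_0\in\Z[T]$ such that $P_0(T)a$ has values in $N$.
\end{lm}

\begin{proof}
In characteristic $0$, write $k=\Q(S)$ with $S$ smooth. Real embeddings are the points of $S(\R)$ lying over the generic point, and they are dense by Baire's theorem. By the Artin--Lang theorem, the signs that an ordering gives to finitely many elements of $k^\times$ are also taken on a nonempty open subset of $S(\R)$. So (1) follows from (Q1).

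The rank of $a_m$ is the $\ell$-adic Lefschetz number \cite[\S1]{BHSVW}. It therefore equals $\sum n_\alpha\alpha^m$, with distinct nonzero $\alpha\in\overline\Q_\ell$ and nonzero integers $n_\alpha$. This is a rational sequence of integers. By Fatou's lemma the $\alpha$ are algebraic integers, and conjugate $\alpha$ have the same $n_\alpha$. Thus $\rk(a)\in\cD(\Z)$.

The integer $\sgn_\iota a_m$ is the Lefschetz number of $\varphi^m$ on the compact manifold $X_\iota(\R)$ \cite[Lemma 7.1]{BHSVW}. So $\sgn_\iota(a)\in\cD(\Z)$. After shrinking $S$, the pair $(X,\varphi)$ extends to a smooth proper family over $S$. By Ehresmann's theorem, $\sgn_\iota(a)$ depends only on the component of $S(\R)$ containing $\iota$, and there are finitely many components.
\end{proof}

Let $c_\iota\in G_k$ denote a complex conjugation at $\iota$.

\begin{lm}\label{brauer}
Let $H$ be a continuous representation of $G_k$ over a finite extension of $\Q_3$. There is $y\in\GW(k)$ with $\sgn_\iota y=\tr(c_\iota\mid H)$ for all $\iota$.
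\end{lm}

\begin{proof}
Reduce a stable lattice modulo the maximal ideal. This gives a representation of a finite quotient of $G_k$ whose Brauer character takes the value $\tr(c_\iota\mid H)$ at $c_\iota$. A Brauer character is the restriction of a virtual character \cite[\S\S16, 18]{Serre}. By Brauer induction it then suffices to treat $\operatorname{Ind}_{G_F}^{G_k}\psi$, where $F/k$ is finite and $\psi$ has degree one and finite order.

The value of this character at $c_\iota$ is $\sum\psi(c_{\iota'})$, summed over the real embeddings $\iota'$ of $F$ above $\iota$. Suppose $b\in F^\times$ has sign $\psi(c_{\iota'})$ at every real embedding $\iota'$. Then the transfer $y=\Tr_{F/k}\lra b$ has the required signatures.

If $\psi$ has odd order or $F$ has no real embedding, take $b=1$. Otherwise write the cyclic extension cut out by $\psi$ as $L'(\sqrt\beta)$, where $L'$ is its subfield of index $2$ over $F$. Every $c_{\iota'}$ acts trivially on $L'$. So all conjugates of $\beta$ above $\iota'$ are real, and they all have sign $\psi(c_{\iota'})$. Take $b=\Tr_{L'/F}\beta$.
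\end{proof}

\begin{pr}\label{dold}
If $X$ is smooth and projective, the image of $a$ in $\GW(k)/N$ satisfies \eqref{D}.
\end{pr}

\begin{proof}
If $k$ has no real embedding, then $\GW(k)/N=\Z$ and Lemmas~\ref{chars} and~\ref{basic}(3) apply. So assume that it has one. For each $\iota$, let $c$ be complex conjugation on $X_\iota(\C)$. Denote Lefschetz numbers by $L$, and put
\[
r_m=L(\varphi^m\mid X_\iota(\C)),\qquad \rho_m=L(c\varphi^m\mid X_\iota(\C)),\qquad s_m=L(\varphi^m\mid X_\iota(\R)).
\]
Thus $s=\sgn_\iota(a)$.

\emph{Step 1: symmetric powers.} Let $p\colon Y\to\Spec k$ be projective, possibly singular, with an endomorphism $\psi$. The object $p_*1\in\SH(k)$ is compact \cite{Ayoub}, hence dualizable in characteristic $0$ \cite{Riou}, and it commutes with base change. So $\psi$ has a trace $\Tr(\psi)\in\GW(k)$.

By \cite[Theorem 35 and \S10]{BachR}, inverting $[-1]$ in $\SH(Y_\iota)$ gives real \'etale sheaves of spectra, and over $\Spec\R$ this localization is real realization. It commutes with $p_*$, which preserves colimits and twists. Real \'etale cohomology agrees with the cohomology of the real points \cite[Theorem II.5.7]{Delfs}. Therefore $\sgn_\iota\Tr(\psi)=L(\psi\mid Y_\iota(\R))$.

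Apply this to the symmetric powers of $X$, and set
\[
Z=\sum_{n\ge0}\Tr(\Sym^n\varphi)\,t^n,\qquad u=\gh(Z).
\]
The real points of $\Sym^nX_\iota$ are the conjugation-invariant effective zero-cycles of degree $n$. Let $F_j$ be the closed subset of cycles containing at most $j$ pairs of nonreal points, counted with multiplicity. It is preserved by $\varphi$. Addition of cycles gives a map
\[
\Sym^{n-2j}(X_\iota(\R))\times\Sym^j(X_\iota(\C)/c)\longrightarrow F_j,
\]
which is a relative homeomorphism over $F_j\smallsetminus F_{j-1}$. With rational coefficients and graded symmetric powers, we get
\[
H^*(F_j,F_{j-1})\cong\Sym^{n-2j}H^*(X_\iota(\R))\otimes\Sym^jH^*(X_\iota(\C)/c,\,X_\iota(\R)).
\]
The Lefschetz sequence of the last pair is $\frac12(r+\rho)-s$. For a graded vector space with Lefschetz sequence $y$, the generating series of traces on its symmetric powers is $\exp\sum y_mt^m/m$. Hence
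\begin{equation}\label{mac}
\sgn_\iota(u)=s+V\bigl(\tfrac12(r+\rho)-s\bigr).
\end{equation}

\emph{Step 2: the term $r+\rho$.} Decompose the $3$-adic cohomology of $X_{\bar k}$ into generalized eigenspaces $H_\alpha$ of $\varphi$. These are graded representations of $G_k$. Let $d_\alpha$ be the alternating dimension of $H_\alpha$, and let $d_\alpha(\iota)$ be the alternating trace of $c_\iota$ on it. By comparison with singular cohomology, the $\alpha$ are algebraic integers, and both numbers depend only on the conjugacy class of $\alpha$. They are congruent modulo $2$.

By Lemma~\ref{brauer}, there are $e_\alpha\in\GW(k)$ with $\sgn_\iota e_\alpha=d_\alpha+d_\alpha(\iota)$ for all $\iota$. We choose them constant on conjugacy classes. Their signatures are even, so $e_\alpha\in J$. Define
\[
w_{2m-1}=0,\qquad w_{2m}=\sum_\alpha e_\alpha\alpha^m .
\]
Then $\sgn_\iota(w)=V(\frac12(r+\rho))$. The sequence $(w_{2m})_m$ is a sum of terms $ey$ with $e\in J$ and $y\in\cD(\Z)$. For such a term, $ey_m\in J$ and $e(y_{2m}-y_m)\in2^{v(m)+1}J$. So $w$ satisfies \eqref{D}.

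\emph{Step 3.} By Lemma~\ref{basic}(3), the sequence $b=\sum_{j\ge0}V^j(u-w)$ satisfies \eqref{D}. By \eqref{mac}, it has the same signatures as $a$. So modulo $N$ we have $a_m-b_m=n_m(\lra1+\lra{-1})$, where $2n_m=\rk(a_m-b_m)$. The ranks of $a$ and $b$ satisfy \eqref{D} over $\Z$. Hence $2^{v(m)}$ divides $n_{2m}-n_m$, and $a-b$ satisfies \eqref{D} modulo $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
Consider the elements $x\in\GW(k)/N$ such that $\chi(x)=\chi'(x)$ whenever two characters satisfy $\chi(a)=\chi'(a)$. By Lemma~\ref{chars}, they form a finitely generated group. This group contains the $a_m$, and also the quotients $2^{-v(m)}(a_{2m}-a_m)$ supplied by Proposition~\ref{dold}. Choose an admissible subring $R_0$ of finite type containing it. Then $a$ satisfies \eqref{D} in $R_0$.

The characters are jointly injective on $R_0$, so their kernels include all its minimal primes. Every homomorphism $R_0\to\Z$ is therefore the restriction of a character. Proposition~\ref{free} now applies.
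\end{proof}

\section{Rationality in characteristic different from $2$}\label{odd}

\subsection{The \'etale sphere}
We work with hypercomplete sheaves of spectra on the small \'etale site of $k$, and write $\Sph$ for the constant sphere. Bachmann's rigidity theorem \cite[Theorem 3.1]{BachE} identifies the $2$-complete sheaves with the $2$-completed \'etale localization of $\SH(k)$. This gives an exact symmetric monoidal functor $e$ from $\SH(k)$ to $2$-complete sheaves. It sends a finite \'etale $k$-scheme to the completed suspension spectrum of the sheaf that it represents.

For a sheaf $Z$, let $F^p[\Sph,Z]$ be the image of $[\Sph,\tau_{\ge p}Z]$. Then $F^0[\Sph,Z]=[\Sph,Z]$. Reduction modulo $8$ gives an additive map $\bar e\colon\GW(k)\to[\Sph,\Sph/8]$.

\begin{lm}\label{detect}
If $x\in I$ and $\bar e(x)\in F^4[\Sph,\Sph/8]$, then $x\in I^4$.
\end{lm}

\begin{proof}
Write $\pi_p$ for the ordinary homotopy group $\pi_p(\Sph/8)$. It is an extension of the $8$-torsion of $\pi_{p-1}^s$ by $\pi_p^s/8$. We have $\pi_1=\Z/2\{\eta\}$. The group $\pi_3$ is killed by $8$, so $\Z/8\{\nu\}$ is a direct summand of it, and $\eta^3=4\nu\neq0$. It follows that $\eta^2$ is not divisible by $2$ in $\pi_2$. So $\pi_2\cong(\Z/2)^2$, with $\eta^2\ne0$.

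Consider the descent spectral sequence, whose terms are $H^p(k,\pi_q)$. For $1\le p\le3$, differentials into $H^p(k,\pi_p)$ can come only from $H^0(k,\pi_1)$ and $H^1(k,\pi_2)$. The first group consists of constant classes, which survive. On the second, the differential is a stable operation of degree $2$ with source coefficients $(\Z/2)^2$. Such an operation is $\mathrm{Sq}^2$ followed by a homomorphism of coefficients, so it vanishes in degree $1$. Hence
\[
F^p/F^{p+1}\subset H^p(k,\pi_p)\qquad(1\le p\le3).
\]

For $u\in k^\times$, let $x_u$ be the Euler characteristic of $\Spec k[z]/(z^2-u)$ minus $2$. By Hoyois's formula \cite[Corollary 1.10]{Hoy} and the identity $2\lra2=2$,
\[
x_u=\lra2+\lra{2u}-2=\lra2(\lra u-1).
\]
So the $x_u$ generate the ideal $I$, and $x_u\equiv\lra u-1$ modulo $I^2$.

The class $e(x_u)$ is pulled back from the stable cohomotopy of $B\Sigma_2$. There it is the Euler characteristic of the universal double cover minus $2$. Its restriction to the generating circle is $\eta$, the image of the transposition in $\pi_1^s$. Thus $e(x_u)$ comes from $F^1[\Sph,\Sph]$ and is detected by $\eta\cdot(u)$.

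The Postnikov filtration is multiplicative, so $\bar e(I^p)\subset F^p$ for all $p$. Moreover, under (Q3), the map $I^p/I^{p+1}\to F^p/F^{p+1}$ for $1\le p\le3$ is the coefficient map
\[
\eta^p\colon H^p(k,\Z/2)\longrightarrow H^p(k,\pi_p).
\]
It remains to see that this map is injective. For $p=1,2$ it is split injective. For $p=3$ we need $H^3(k,\Z/2)\to H^3(k,\Z/8)$ to be injective, or equivalently $H^2(k,\Z/8)\to H^2(k,\Z/4)$ to be surjective. Every unit of $\Z/8$ has square $1$, so $\Z/8\cong\mu_8^{\otimes2}$. By Merkurjev--Suslin \cite{MS}, the last map is therefore the surjection $K_2(k)/8\to K_2(k)/4$.
\end{proof}

\begin{pr}\label{modI4}
The sequence $a$ is rational modulo $I^4\cap N$.
\end{pr}

\begin{proof}
Assume that $k$ is finitely generated, and let $P_0$ be as in Lemma~\ref{chars}. Put $M=e(X_+)$ and $Z=M\otimes M^\vee\otimes\Sph/8$, with $\varphi$ acting on the first factor. The completed stalk of $M$ is a dualizable $2$-complete spectrum. So the stalk of $Z$ is a finite torsion spectrum, and its homotopy groups are finite. Choose $i>j$ such that $\gamma=\varphi^i-\varphi^j$ acts as zero on $\pi_pZ$ for $0\le p\le3$.

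For these $p$, the composite $\tau_{\ge p}Z\xrightarrow{\gamma}\tau_{\ge p}Z\to\Sigma^p\pi_pZ$ is zero. So $\gamma$ maps $F^p[\Sph,Z]$ into $F^{p+1}[\Sph,Z]$. An endomorphism $g$ of $X_+$ defines a class in $[\Sph,Z]$, and the class of $\gamma^4g$ lies in $F^4$. Evaluation $Z\to\Sph/8$ preserves the filtration and sends this class to $\bar e(\Tr(\gamma^4g))$.

Take $g=P_0(\varphi)\varphi^m$. Then $\Tr(\gamma^4g)$ lies in $N\subset I$, and it lies in $I^4$ by Lemma~\ref{detect}. So the monic polynomial $(T^i-T^j)^4P_0(T)$ kills $a$ modulo $I^4\cap N$.
\end{proof}

\subsection{Chow groups modulo $2$}

\begin{pr}\label{chow}
If the graphs of the iterates of $\varphi$ are linearly dependent in $\CH_*(X\times X)/2$, then $a$ is rational.
\end{pr}

\begin{proof}
Lift the relation to a monic $P\in\Z[T]$. The relation holds over a finitely generated field. Passing to the perfect closure does not change $\GW$, so we may take $k$ to be the perfect closure of such a field.

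The unramified sheaves $\mathbf I^n$ form a commutative ring $E$ in the heart of $\SH(k)$. The element $\eta$ acts by the inclusions $\mathbf I^{n+1}\subset\mathbf I^n$, with cofiber $\mathbf K^M_*/2$ \cite{Mor04,OVV}. Composition makes the groups
\[
\Lambda_n=[1,\,X_+\wedge\mathbb DX_+\wedge E\wedge\mathbb G_m^{\wedge n}]
\]
into a graded ring on which $\eta$ acts centrally. The traces $\Lambda_n\to I^n\subset W(k)$ commute with $\eta$. With $d=\dim X$, duality and Bloch's formula give an exact sequence
\[
\Lambda_1\xrightarrow{\ \eta\ }\Lambda_0\longrightarrow H^d(X\times X,\mathbf K^M_d/2)=\CH^d(X\times X)/2,
\]
in which $\varphi^m$ maps to the class of its graph.

Thus $P(\varphi)=\eta\delta$ for some $\delta\in\Lambda_1$. The image of $\Tr(P(\varphi)^ng)$ in $W(k)$ therefore lies in $I^n$, for every endomorphism $g$ of $X_+$. By (Q3) we may choose $n$ with $I^n\cap N=0$. Then (Q2) shows that $P(T)^nP_0(T)$ kills $a$.
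\end{proof}

\begin{ex}
The hypothesis holds whenever $\CH_*(X\times X)$ is finitely generated in the relevant degree over some field of definition. For curves this follows from the Mordell--Weil--N\'eron theorem.

If $X$ is cellular, then so is $X\times X$ \cite[\S3.2]{BHSVW}. A cohomologically trivial stratum $U$ has $\CH^i(U)=H^i(U,\mathbf K_i^M)=0$ for $i>0$. By localization, $\CH_*(X\times X)$ is finitely generated. So the series for cellular schemes considered in \cite[Theorem 6.1]{BHSVW} are all rational.
\end{ex}

\section{A trace formula in characteristic $2$}\label{two}

In this section $k$ is finitely generated over $\F_2$, or is the separable closure of such a field. Smooth $k$-schemes are then essentially smooth over $\F_2$.

\subsection{The coefficient ring}
For an $\F_2$-scheme $U$ with absolute Frobenius $F$, put $U^\natural=U\times_{F,U,F}U$. The projections $p_1,p_2\colon U^\natural\to U$ are homeomorphisms, and the functor $\natural$ commutes with fiber products. For reduced $U$ we have $\cO_{U^\natural}=\cO_U\otimes_{\cO_U^2}\cO_U$. For a line bundle $L$ on $U$, put $L^\natural=p_1^*L\otimes p_2^*L^{-1}$.

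The ring $A=k\otimes_{k^2}k$ is local Artinian and $(\Spec k)^\natural=\Spec A$. We regard it as a $k$-algebra through $p_1$. A $2$-basis of $k$ identifies $A$ with $k[\xi_1,\dots,\xi_r]/(\xi_i^2)$. So its maximal ideal satisfies $\mathfrak m^n/\mathfrak m^{n+1}\cong\Omega^n_k$. There is a ring homomorphism
\[
\theta\colon W(k)\to A,\qquad\lra u\mapsto u\otimes u^{-1}=u^{-2}(u\otimes u);
\]
the defining relations of $W(k)$ are checked by expanding the last expression. On $I^n/I^{n+1}$ it induces
\[
\prod(\lra{u_i}-1)\longmapsto \frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}\in\Omega^n_k .
\]
This map is injective by Kato's theorem \cite{Kato}. By (Q2), $\theta$ is injective and $I^{r+1}=0$.

Let $\bW$ be the unramified Witt sheaf. Its sections over a discrete valuation ring are generated by the $\lra u$ with $u$ a unit, and specialization reduces $u$ \cite[Theorem 3.22]{Mor12}. For smooth $U$, the sheaf $\cO_{U^\natural}$ is locally free over $\cO_U$, so regularity of its sections is tested in codimension one. Therefore $\theta$, applied to function fields, defines maps of sheaves
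\[
\theta\colon\bW(L)\to L^\natural,\qquad w\otimes\ell\longmapsto\theta(w)\,p_1^*\ell/p_2^*\ell .
\]
They commute with pullback, because a closed immersion of smooth schemes is locally a composite of immersions of codimension one.

\subsection{Comparison with coherent duality}
Let $q\colon Z\to B$ be a smooth morphism of smooth $k$-schemes, of relative dimension $d$. Choose relative \'etale coordinates $x_i$, and put $z_i=p_1^*x_i$ and $w_i=p_2^*x_i$. Locally, $Z^\natural$ is cut out of the smooth $B^\natural$-scheme $p_1^*Z\times_{B^\natural}p_2^*Z$ by the equations $(z_i+w_i)^2=0$. Its conormal bundle is the pullback of $F^*\Omega_{Z/B}$. So $q^\natural$ is a flat local complete intersection, with dualizing sheaf
\[
p_1^*\omega_{Z/B}\otimes p_2^*\omega_{Z/B}\otimes p_2^*\omega_{Z/B}^{-2}=\omega_{Z/B}^\natural .
\]
We use Grothendieck duality and residue symbols as in \cite{Har}. No signs intervene.

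\begin{lm}\label{section}
Let $s$ be a section of $q$, with Thom class $[s]\in H^d_s(Z,\bW(\omega_{Z/B}))$. Then $\theta[s]$ is the coherent fundamental class of $s^\natural$.
\end{lm}

\begin{proof}
The claim is local, so choose the $x_i$ to vanish along $s$. The Thom class is represented by the \v Cech cocycle $\prod(\lra{x_i}-1)\otimes dx$ on the cover $\{x_i\ne0\}$. Its image is the generalized fraction
\[
\theta[s]=\begin{bmatrix}\prod_i(z_i+w_i)\\ w_1,\dots,w_d\end{bmatrix}\frac{dz}{dw}.
\]
This is killed by the $w_i$ and the $z_i+w_i$, which generate the ideal of $s^\natural$. Its trace is
\[
\Res\begin{bmatrix}\prod_i(z_i+w_i)\,dz\,dw\\ (z_i+w_i)^2,\ w_i\end{bmatrix}
=\Res\begin{bmatrix}dz\,dw\\ z_i+w_i,\ w_i\end{bmatrix}=1 .
\]
These two properties characterize the fundamental class of a section.
\end{proof}

\begin{lm}\label{push}
Let $\pi\colon X\to\Spec k$ be smooth and proper of dimension $d$. Let $\int\colon H^d(X^\natural,\omega_X^\natural)\to A$ be the coherent trace. Then $\theta\circ\pi_*=\int\circ\,\theta$ on $H^d(X,\bW(\omega_X))$.
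\end{lm}

\begin{proof}
Both sides commute with separable field extension, and $A$ injects into $A\otimes_kk^{\rm sep}$. So assume that $k$ is separably closed.

First let $X=\PP^d$. The group in question is $[1,\PP^d_+\wedge\bW]$. The cells $S^{2i,i}$ with $i\geq1$ contribute nothing to it, so it is generated over $W(k)$ by the class of a rational point. Both maps are $W(k)$-linear, and both send this class to $1$ by Lemma~\ref{section}.

For general $X$, the Gersten resolution shows that the group is generated by classes supported at closed points $x$. Choose an \'etale map from a neighborhood of $x$ to $\PP^d$, and let $y$ be the image of $x$. The field $k(y)$ is separably closed, so $k(x)=k(y)$. In both theories, excision identifies cohomology with support in $x$ and cohomology with support in $y$. These identifications commute with $\theta$ and with pushforward to the base. The claim for $x$ follows from the claim for $\PP^d$.
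\end{proof}

\subsection{The trace formula and rationality}

\begin{tm}\label{trace2}
Let $\varphi$ be an endomorphism of a smooth proper $k$-scheme $X$. Then $K=R\Gamma(X,\cO_X\otimes_{\cO_X^2}\cO_X)$ is a perfect complex of $A$-modules, and
\[
\theta(\Tr(\varphi))=\tr_A(\varphi^*\mid K).
\]
\end{tm}

\begin{proof}
The complex $K=R\Gamma(X^\natural,\cO)$ is perfect because $X^\natural$ is proper and flat over $A$. View the graph $\Gamma$ of $\varphi$ as a section of $\mathrm{pr}_1\colon X\times X\to X$, with class $[\Gamma]\in H^d(X\times X,\bW(\mathrm{pr}_2^*\omega_X))$. By the description of the duality data for $X_+$ in \cite[\S3]{Hoy}, the image of $\Tr(\varphi)$ in $W(k)$ is $\pi_*\Delta^*[\Gamma]$. Lemma~\ref{push} gives
\[
\theta(\Tr(\varphi))=\int\Delta^{\natural*}\theta[\Gamma].
\]
The K\"unneth formula and duality give
\[
H^d(X^\natural\times_AX^\natural,\mathrm{pr}_2^*\omega_X^\natural)\cong H^0(K\otimes_AK^\vee)=\operatorname{End}_{D(A)}(K).
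\]
Here a class $\alpha$ acts by $g\mapsto\mathrm{pr}_{1*}(\alpha\cdot\mathrm{pr}_2^*g)$. The map $\int\Delta^{\natural*}$ is evaluation on $K\otimes_AK^\vee$, so it computes the trace of this endomorphism. By Lemma~\ref{section} and the projection formula, $\theta[\Gamma]$ acts as $\varphi^*$.
\end{proof}

\begin{co}\label{cor2}
The sequence $a$ is rational, and $a_{2m}\in\Z\subset\GW(k)$ for all $m$.
\end{co}

\begin{proof}
Represent $K$ by a bounded complex of finite free $A$-modules, and $\varphi^*$ by a chain map. Since $-1=1$ in $A$, there is a single square matrix $M$ over $A$ with $\theta(a_m)=\tr(M^m)$. Then $\theta(a_{2m})=\theta(a_m)^2$. The square of any element of the image of $\theta$ lies in $\F_2$. Since $\theta$ is injective on $W(k)=\GW(k)/2\Z$, we get $a_{2m}\in\Z$.

For rationality, we show by induction on $n$ that there is a monic $P\in\Z[T]$ such that $P(T)a$ has values in $I^n$. This suffices because $I^{r+1}=0$. The case $n=1$ is Lemma~\ref{chars}.

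Given such a $P$, let $\beta_m\in\Omega^n_k$ be the class of $\theta((P(T)a)_m)$. The matrix $M$ is algebraic over $k$, so a nonzero polynomial in $k[T]$ kills $\beta$. Let $Q=\sum c_iT^i$ generate the annihilator of $\beta$. Applying $Q^2$ gives $\sum c_i^2\beta_{m+2i}=0$. The $\beta_m$ are logarithmic forms, so they are closed and fixed by the Cartier operator. Applying that operator gives $\sum c_i\beta_{m+2i}=0$.

Thus $Q(T)$ divides $Q(T^2)$, and the set of roots of $Q$ is closed under squaring. Every root is therefore zero or a root of unity. So $Q$ divides the reduction of a monic $P_1\in\Z[T]$. By Kato's theorem, $P_1(T)P(T)a$ has values in $I^{n+1}$.
\end{proof}

Theorem~\ref{B} now follows from Corollary~\ref{cor2} in characteristic $2$, and from Propositions~\ref{modI4} and~\ref{chow} otherwise.

\section{Integral dlog rationality and examples}\label{final}

The field $k$ is now arbitrary.

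\begin{proof}[Proof of Theorem~\ref{C}]
The congruences are necessary by Lemma~\ref{basic}(3). For the other assertions, lift the expression given by Theorem~\ref{A}(1) to $\GW(k)$. This writes $a=a^0+\epsilon$, where $a^0$ is dlog rational and $\epsilon$ has values in $N$. The sequence $\epsilon$ is rational, so a monic polynomial in $\Z[T]$ kills it. Its values then lie in the finite group generated by its first few terms, and it is eventually periodic.

If $a$ satisfies \eqref{D}, then so does $\epsilon$, and Proposition~\ref{tors} shows that $a$ is dlog rational.

In general, choose $n$ such that $(\epsilon_{nm})_m$ is constant. A constant sequence is a multiple of $\gh(1-t)$. The sequence $(a^0_{nm})_m$ is also dlog rational, because $-\gh(P)_m=\tr(M^m)$ when $P=\det(1-tM)$. Hence $(a_{nm})_m$ is dlog rational.
\end{proof}

\begin{ex}\label{quartic}
Suppose that $\operatorname{char}k\ne2$ and that $k$ is not Pythagorean. Then some $D=1+b^2$ is not a square, and $L=k(\sqrt{D+\sqrt D})$ is a cyclic quartic extension. This observation is classical \cite{DD}.

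Let $\varphi$ be a generator of the Galois group, acting on $\Spec L$. By \cite[Corollary 1.10]{Hoy}, $a_m$ is the trace form $q_L$ if $4\mid m$, and is $0$ otherwise. The determinant of $q_L$ is not a square, because $\varphi$ is an odd permutation of the embeddings of $L$. Every element of $2J$ has square determinant. So \eqref{D} fails at $m=2$. Since $\Spec L$ is cellular, the word ``simple'' cannot be dropped from \cite[Theorem 3]{BHSVW}.

For a geometrically connected example, embed $\Spec L$ equivariantly in $\Spec\Sym_kL\subset\PP^4$ and blow it up. The exceptional divisor is $\PP^3_L$. By additivity of traces \cite{May}, the blow-up adds $(2\lra1+2\lra{-1}-1)q_L$ to the trace of $\varphi^m$ on $\PP^4$ when $4\mid m$, and adds nothing otherwise. This element has the same determinant as $q_L$. The sequence for $\PP^4$ satisfies \eqref{D} by \cite[Theorem 3]{BHSVW}. So \eqref{D} again fails at $m=2$.
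\end{ex}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
If $k$ is Pythagorean of characteristic different from $2$, then $N=0$ and Theorem~\ref{A}(1) applies.

If $k$ has characteristic $2$, then $a$ is rational by Corollary~\ref{cor2}, and we verify \eqref{D}. It holds for $\rk(a)$ by Lemmas~\ref{chars} and~\ref{basic}(3). For odd $m$, the congruence only involves the rank. For even $m$, both $a_m$ and $a_{2m}$ are integers by Corollary~\ref{cor2}, so they equal their ranks. Theorem~\ref{C} now shows that $a$ is dlog rational.

All remaining fields are excluded by Example~\ref{quartic} and Lemma~\ref{basic}(3).
\end{proof}

\begin{ex}
We return to the setting of \cite{Hu}. Let $\varphi$ be the Frobenius of a smooth projective scheme over $\F_q$, with $q$ odd. Let $\alpha(i)$ be the number of closed points of degree $i$. By \cite[\S8.2]{BHSVW}, the determinant of $a_m$ is the class of $\sum\alpha(i)$ in $\F_q^\times/\F_q^{\times2}\cong\Z/2$, summed over the even divisors $i$ of $m$.

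Here $2I=0$, so \eqref{D} says that $a_{2m}$ and $a_m$ have the same determinant for every even $m$. By Theorem~\ref{C} and M\"obius inversion, $\zet$ is dlog rational if and only if $\alpha(i)$ is even for every $i$ divisible by $4$.
\end{ex}

\end{document}
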